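\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\renewcommand{\refname}{\normalsize REFERENCES}

\begin{document}

\begin{center}
{\LARGE How stable are classical wormholes\\[2mm] in the brane-anti-brane system?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\centerline{\bf ABSTRACT}
\medskip
We study the charged wormholes that join a D$p$-brane to an anti-brane in Dirac-Born-Infeld theory, for $3\le p\le 8$. With no assumption of symmetry or time independence, we prove a sharp lower bound on the energy of a configuration in terms of the separation, the charge and the size of its smallest cross-section. It follows that the thin wormhole is nonlinearly stable for as long as the evolution exists. It also follows that the barrier against annihilation, minimized over all paths, is exactly the energy difference between the fat and thin wormholes. The minimum separation of Pinzul and Stern is shown to hold without spherical symmetry. Finally, the infinite derivative correction that they found for the wormhole is traced to a total derivative in the static gauge. The first order corrected wormholes are smooth, and we compute the shifts in their energies and in the minimum separation.

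\newpage

\section{Introduction}

A D$p$-brane and a parallel anti-brane can be joined by a smooth throat which carries electric flux $Q$ from one to the other. These wormholes are static solutions of Dirac-Born-Infeld (DBI) theory, due to Callan and Maldacena \cite{CM} and Gibbons \cite{Gib}. Pinzul and Stern \cite{PS} showed that the spherically symmetric solutions exist only if the separation $L$ is at least $L_{\min}\propto Q^{1/(p-1)}$. (For $p=3$ this is also in \cite{Sav}.) For $L>L_{\min}$ there are two of them, one thin and one fat. To decide whether wormholes can stabilize the system, they posed two problems: $a)$ stability under time dependent perturbations, and $b)$ stability under derivative corrections to the action. They left $a)$ open. Their answer to $b)$ was tentatively negative, since the first correction to the Lagrangian came out infinite. Here we treat both problems.

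Concerning $a)$, the usual picture is that the thin wormhole is a metastable string and the fat one is a sphaleron \cite{CM},\cite{Sav}. It rests on comparing spherically symmetric static solutions, and so does not exclude a cheaper way to decay. Small fluctuations of throats were considered in \cite{Park}, and the two branches were extended to finite temperature in \cite{Gri}. The nonlinear stability theorems that we know of concern $Q=0$, where only the fat branch exists. It is asymptotically stable for a codimension one set of small perturbations \cite{LOS},\cite{OS}. Our main result is that {\it every} configuration of separation $L$ and charge $Q$ obeys
\be
\cE\;\ge\;W(\rho)\equiv L\sqrt{Q^2+\rho^{2p-2}}-\frac{2c\,(p-1)}{p}\,\rho^p\;. \label{W}
\ee
Here $\cE$ is the energy, $\rho$ is the volume radius of the smallest cross-section between the branes, and $c$ depends only on $p$. The brane may have any shape, topology and velocity, and may carry magnetic fields. The thin and fat wormholes are the local minimum and maximum of $W$, and the bound is attained for all $\rho$ in between. From it we get the nonlinear stability of the thin wormhole and the exact height of the barrier. The proof combines a Bogomol'nyi argument, as used for BPS solutions in \cite{GGT}, with the slicing that underlies Schwarz symmetrization. Slicing is also behind the area bounds for minimal surfaces in a slab in \cite{BB},\cite{CD}.

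Concerning $b)$, the first order terms of \cite{Wyl},\cite{das} are written in the static gauge, which fails at the throat. For vanishing gauge field, Wyllard \cite{Wyl2} showed that they agree with the covariant terms of Bachas, Bain and Green \cite{BBG} up to total derivatives and field redefinitions. We find the total derivative explicitly for the charged wormhole, and show that it contains the whole divergence. We then solve the corrected equations.

In section 2 we recall the wormholes and show that there are no other time independent solutions. The bound (\ref{W}) and its consequences are proved in section 3, and derivative corrections are the subject of section 4. In appendix A we show that a configuration whose energy is close to that of the thin wormhole is also close to it in shape. Appendix B contains the evaluation of the first order Lagrangian.

\section{Zeroth Order Solutions}

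\subsection{Configurations and their energy}

We work in flat space-time and neglect closed string exchange, as in \cite{PS}. Throughout, $3\le p\le 8$, $n=p-1$, and $\Omega$ is the volume of the unit $n$-sphere. The spatial coordinates are $X=(x,z,y)\in\mathbb{R}^p\times\mathbb{R}\times\mathbb{R}^{8-p}$. At a fixed time the brane is a smooth oriented $p$-manifold $\Sigma$ without boundary, immersed in $\mathbb{R}^9$ with induced metric $G_{ij}$. It need not be connected or embedded. We write $dv=\sqrt{\det G}\,d^p\xi/\Omega$.

Let $\cF_{ij}=2\pi\alpha' F_{ij}$ be the magnetic field, $\sqrt{\det G}\,D^i$ the electric displacement, and $\sqrt{\det G}\,P$ the momentum conjugate to $X$. The Gauss law is $\nabla\cdot D=0$. In units of the brane tension, the DBI energy per unit proper volume is \cite{GGT}
\be
H=\sqrt{|P|^2+|D|^2+\frac{\det(G+\cF)}{\det G}}\;\ge\;H_0\equiv\sqrt{1+|D|^2}\;.
\ee
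The difference $H-H_0$ is the energy carried by motion and by magnetic fields.

By a {\it configuration} we mean such data with the following behavior at infinity. Outside a compact set, $\Sigma$ consists of two oppositely oriented graphs over the exterior of a ball in $\mathbb{R}^p$, on which
\be
z\mp \tfrac12L,\;y=O(|x|^{2-p})\;,\qquad \partial z,\;\partial y,\;D,\;\cF,\;P=O(|x|^{1-p})\;. \label{fall}
\ee
The outward flux of $D$ through the upper end is $\Omega Q$, and we may take $Q\ge0$. Let $\Sigma_\Lambda$ be the part of $\Sigma$ with $|x|\le\Lambda$. The energy relative to two flat branes, in units of $\Omega$ times the tension, is
\be
\cE=\lim_{\Lambda\to\infty}\Bigl\{\int_{\Sigma_\Lambda}H\,dv-\frac{2\Lambda^p}{p}\Bigr\}\;.
\ee
Smooth solutions of the DBI equations that obey (\ref{fall}) locally uniformly in time conserve $\cE$, $L$ and $Q$.

\subsection{Thin and fat wormholes}

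For $a>0$ define
\be
C_a=\sqrt{Q^2+a^{2n}}\;,\qquad e_a=\frac{Q}{C_a}\;,\qquad \sigma_a=\frac{a^n}{C_a}\;,\qquad
\zeta_a(r)=\int_a^r\frac{a^n\,dr'}{\sqrt{r'^{2n}-a^{2n}}}\;,
\ee
so that $e_a^2+\sigma_a^2=1$. The wormhole with throat radius $a$ is the surface $\sigma_a|z|=\zeta_a(r)$, $r=|x|$, $y=0$, with $D$ along the meridians and $|D|=Q/r^n$ \cite{CM},\cite{Gib}. Its electric field $D/H_0$ equals $e_a\nabla z$. One has $\zeta_a(\infty)=ca$, where\footnote{This agrees with the constant in \cite{PS} for $p=3$. For $p>3$ it corrects the ratio of Gamma functions printed there.}
\be
c=\int_1^\infty\frac{du}{\sqrt{u^{2n}-1}}=\frac{\sqrt\pi}{p-2}\;\frac{\Gamma\bigl(\frac{3p-4}{2p-2}\bigr)}{\Gamma\bigl(\frac{2p-3}{2p-2}\bigr)}\;.
\ee
The two ends are therefore a distance $\ell(a)=2ca/\sigma_a=2c\,C_a/a^{n-1}$ apart. For $Q>0$ the function $\ell$ decreases up to $a^{2n}=(p-2)Q^2$ and then increases, its minimum being
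\be
L_{\min}=2c\sqrt{p-1}\;(p-2)^{-\frac{p-2}{2p-2}}\;Q^{\frac1{p-1}}\;. \label{Lmin}
\ee
For $L>L_{\min}$ we call the two roots of $\ell(a)=L$ the thin and fat radii, $r_-<r_+$.

On either sheet the energy per unit $r$ is
\[
\frac{r^{2n}+Q^2}{\sqrt{r^{2n}-a^{2n}}}=\sqrt{r^{2n}-a^{2n}}+C_a\Bigl|\frac{dz}{dr}\Bigr|\;.
\]
So for $b\ge a$ the parts $r\ge b$ of the two sheets have combined height $h(a,b)$ and, after the full vacuum subtraction, energy $U(a,b)$, where
\be
h=\int_b^\infty\frac{2C_a\,dr}{\sqrt{r^{2n}-a^{2n}}}\;,\qquad
U=C_ah-\frac{2b^p}{p}-2\int_b^\infty\bigl(r^n-\sqrt{r^{2n}-a^{2n}}\bigr)dr\;. \label{hU}
\ee
We shall need the identity
\be
\frac{a^p}{p}+\int_a^\infty\bigl(r^n-\sqrt{r^{2n}-a^{2n}}\bigr)dr=\frac{nc}{p}\,a^p\;, \label{id}
\ee
which holds because both sides vanish as $a\to0$ and have derivative $nc\,a^n$. Setting $b=a$ in (\ref{hU}) then gives the energies of the two wormholes,
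\be
\cE_\pm=W(r_\pm)=2c\Bigl(\frac{Q^2}{r_\pm^{\,p-2}}+\frac{r_\pm^{\,p}}{p}\Bigr)\;,
\ee
with $W$ as in (\ref{W}). Moreover
\be
W'(a)=\frac{n\,a^{2n-1}}{C_a}\,\bigl(L-\ell(a)\bigr)\;. \label{Wp}
\ee
Thus $W$ falls on $(0,r_-)$, rises on $(r_-,r_+)$ and falls beyond $r_+$, and $W''(r_-)>0$.

\subsection{Uniqueness}

The derivation of (\ref{Lmin}) assumed spherical symmetry, one transverse mode and no magnetic field. None of these is needed.

\medskip\noindent
{\it Let a smooth solution of the DBI equations have $Q>0$ and obey (\ref{fall}). Suppose that $X$ and a globally defined gauge potential ${\cal A}_\mu$ are independent of time, with ${\cal A}_i=O(|x|^{2-p})$ and $\partial{\cal A}_0=O(|x|^{1-p})$. Then the solution is a translate of one of the wormholes above. In particular $L\ge L_{\min}$.}
\medskip

Let $\phi=\pm2\pi\alpha'{\cal A}_0$, with the sign such that $\nabla\phi$ is the electric field. The Lagrangian density is minus the square root of the positive quantity
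\be
\det(G+\cF)\,\bigl[1-\partial\phi\cdot(G+\cF)^{-1}\partial\phi\bigr]\;.
\ee
Go to an orthonormal frame in which $\cF$ has $2\times2$ blocks with entries $\pm b_k$. The determinant is $\prod(1+b_k^2)$, and the symmetric part of $(G+\cF)^{-1}$ is $(1+b_k^2)^{-1}$ on each block. Under ${\cal A}_i\to(1+\epsilon){\cal A}_i$ the bracket therefore does not decrease, and the determinant has positive derivative wherever $\cF\ne0$. By the field equations the integral of this variation over $\Sigma_\Lambda$ is a surface term, of order $\Lambda^{2-p}$. Hence $\cF=0$.

The static action is now the volume of the Riemannian metric $\gamma=G-d\phi\otimes d\phi$, as in \cite{Gib}. The remaining equations say that $X$ and $\phi$ are harmonic for $\gamma$. So $\Sigma$ has no compact components, and since $Q\neq0$ both ends lie in one component. The function $\phi$ has a limit at each end, so there are constants $e$ and $\phi_0$ for which $\phi-ez-\phi_0$ tends to zero at both. By the maximum principle this function vanishes, and so does $y$. Because the ends are oppositely oriented, the tangent plane is vertical somewhere. There $|\nabla z|=1$, and positivity of $\gamma$ gives $|e|<1$.

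With $\sigma=\sqrt{1-e^2}$, the map $(x,\sigma z)$ is then an isometric minimal immersion of $(\Sigma,\gamma)$ in $\mathbb{R}^{p+1}$. Schoen \cite{Sch} proved that a complete connected minimal immersion in $\mathbb{R}^{p+1}$, $p\ge3$, with exactly two ends, each a graph of bounded slope, is a catenoid. Hence $\sigma|z|=\zeta_a(r)$ for some $a$, up to a translation in $x$. Its flux is $Q=ea^n/\sigma$, so $e=e_a$, as claimed.

\section{Stability at Zeroth Order}

\subsection{Throat radius}

We first assign a throat radius to an arbitrary configuration. Let $\nu$ be the signed Jacobian of the projection $x:\Sigma\to\mathbb{R}^p$, with $\nu\to\pm1$ on the upper and lower ends. By Stokes' theorem $\int_{\Sigma_\Lambda}\nu\,dv=0$ for large $\Lambda$. For $s$ in $I=(-L/2,L/2)$ put
\be
V(s)=\frac{\Lambda^p}{p}-\int_{\Sigma_\Lambda\cap\{z>s\}}\nu\,dv\;, \label{V}
\ee
which is independent of $\Lambda$ for large $\Lambda$. This function has locally bounded variation, and $\int f\,dV=\int f(z)\,\nu\,dv$ for bounded Borel $f$ with compact support in $I$.

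Call $s$ regular if it is not a critical value of $z$. By Sard's theorem the regular values form an open subset of $I$ of full measure, and $V$ is continuous on it. For regular $s$ the cross-section $\Gamma_s=\{z=s\}$ is a closed oriented $n$-manifold. Its projection to $\mathbb{R}^p$ has an integer winding number $\chi_s(x)$, and $\Omega V(s)=\int\chi_s\,d^px$. For an ordinary throat, $\chi_s$ is the indicator function of the hole at height $s$. We define
\be
R(s)=\bigl(p\max\{V(s),0\}\bigr)^{1/p}\;,\qquad \rho=\inf_{s\ {\rm regular}}R(s)\;.
\ee
For a surface of revolution $r=r(z)$ these are $r(s)$ and the radius of the neck. Annihilation of the pair means that a hole through the slab grows without bound, so that $\rho\to\infty$.

Let $\Omega A(s)$ be the area of the projection of $\Gamma_s$, counted with multiplicity. It is at least the total variation of $\chi_s$. Since $\chi_s$ is integer valued, $|\chi_s|\le|\chi_s|^{p/n}$, and the sharp Sobolev (isoperimetric) inequality \cite{FF} gives
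\be
A(s)\ge R(s)^n\;. \label{iso}
\ee
Finally, let $\mu$ be $|\nabla z|$ times the Jacobian of $x$ restricted to the level set of $z$, with $\mu=0$ where $\nabla z=0$. The coarea formula reads $\int f(z)\,\mu\,dv=\int f(s)A(s)\,ds$.

\subsection{Energy bound}

For $a>0$ define the two non-negative quantities
\begin{align}
N(a)&=\int_I\max\{a^n-R(s)^n,0\}\,ds\;,\\
\cR(a)&=\int_\Sigma\Bigl\{H-H_0+\frac12\Bigl|\frac{D}{H_0}-e_a\nabla z\Bigr|^2+\frac{\sigma_a^2}{2p}|\nabla y|^2\Bigr\}dv\;.
\end{align}
Note that $N(a)>0$ if and only if $a>\rho$. We prove the following strengthening of (\ref{W}).

\medskip\noindent
{\it Every configuration satisfies}
\be
\cE+\sigma_aN(a)\ge W(a)\quad\mbox{\it for all }a>\rho\;,\qquad\mbox{\it and}\qquad \cE\ge W(\rho)+\cR(\rho)\;. \label{main}
\ee
If $\rho=0$, then $\cR(0)$ is defined using the limits of $e_a$ and $\sigma_a$. For the proof fix $a>\rho$ and write $e=e_a$, $\sigma=\sigma_a$. There are three steps.

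\medskip
$i)$ {\it Removing the electric field.} The vectors $(D,1)/H_0$ and $(e\nabla z,\sqrt{1-e^2|\nabla z|^2})$ have unit length. Expanding the square of their difference and using $H_0\ge1$ gives
\be
H_0\ge e\,D\cdot\nabla z+\sqrt{1-e^2|\nabla z|^2}+\frac12\Bigl|\frac D{H_0}-e\nabla z\Bigr|^2\;. \label{el}
\ee
By the Gauss law and (\ref{fall}), $\int D\cdot\nabla z\,dv=QL$.

Next take an orthonormal tangent frame whose first vector is along $\nabla z$. Hadamard's inequality gives $\nu^2\le1-|\nabla z|^2$. By the Cauchy-Binet formula, $\nu^2+\mu^2$ is the squared Jacobian of the projection $(x,z)$. This equals $\prod(1-\tau_i)$, where $\tau_i\in[0,1]$ are the eigenvalues of $\partial_iy\cdot\partial_jy$. So $\nu^2+\mu^2\le1-|\nabla y|^2/p$. Combining the two,
\be
1-e^2|\nabla z|^2=\sigma^2+e^2(1-|\nabla z|^2)\ge\lambda^2+\frac{\sigma^2}{p}|\nabla y|^2\;,\qquad \lambda\equiv\sqrt{\nu^2+\sigma^2\mu^2}\;.
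\ee
The left side is at most one, so its square root is at least $\lambda+\sigma^2|\nabla y|^2/2p$. With (\ref{el}) this yields
\be
\cE\ge eQL+\cR(a)+\lim_{\Lambda\to\infty}\Bigl\{\int_{\Sigma_\Lambda}\lambda\,dv-\frac{2\Lambda^p}{p}\Bigr\}\;. \label{step1}
\ee

\medskip
$ii)$ {\it Slicing.} Regard $R$ as a function of $V$, and set
\be
\Phi_a(V)=\int_a^{\max\{R,a\}}\sqrt{r^{2n}-a^{2n}}\;dr\;.
\ee
This is a $C^1$ function, with $\Phi_a'=\sqrt{1-(a/R)^{2n}}$ for $R>a$ and $\Phi_a'=0$ otherwise. The chain rule for functions of bounded variation \cite{AFP} states that $d\,\Phi_a(V)=\overline{\Phi_a'}\,dV$. Here $\overline{\Phi'_a}(s)$ is the average of $\Phi_a'$ between the two one-sided limits of $V$ at $s$.

Choose a regular $s_0$ with $R(s_0)<a$, and define an angle $\psi(s)\in(0,\pi)$ by
\be
\cos\psi(s)={\rm sgn}(s-s_0)\;\overline{\Phi'_a}(s)\;.
\ee
At regular values, $R^n\sin\psi=\min\{a,R\}^n$. For an interval $J\subset I$ let
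\be
\cD(J)=\int_{z\in J}\bigl(\lambda-\nu\cos\psi-\sigma\mu\sin\psi\bigr)dv+\sigma\int_J(A-R^n)\sin\psi\,ds\;, \label{def}
\ee
where $\psi=\psi(z)$ in the first integral. Both integrands are non-negative, by the Cauchy-Schwarz inequality and by (\ref{iso}). Suppose that $J$ lies on one side of $s_0$ and has regular endpoints $s',s''\in I$, with $s''$ the farther from $s_0$. The chain rule and the coarea formula then give
\be
\int_{z\in J}\lambda\,dv=\cD(J)+\Phi_a(V(s''))-\Phi_a(V(s'))+\sigma\int_J\min\{a,R\}^n\,ds\;. \label{slice}
\ee

\medskip
$iii)$ {\it Adding the pieces.} Take regular $s_-<s_0<s_+$. Apply (\ref{slice}) to $[s_-,s_0]$ and $[s_0,s_+]$, noting that $\Phi_a(V(s_0))=0$. Use $\lambda\ge\nu$ for $z>s_+$ and $\lambda\ge-\nu$ for $z<s_-$. By (\ref{V}), these outer regions contribute at least $2\Lambda^p/p-V(s_+)-V(s_-)$. The boundary terms combine into
\be
\Psi(V)=\Phi_a(V)-V+\frac{nc}{p}\,a^p\;.
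\ee
This function is strictly decreasing, and by (\ref{id}) it tends to zero as $V\to\infty$. So it is positive. Now let $s_\pm\to\pm L/2$ in (\ref{step1}). Since $\int_I\min\{a,R\}^nds=a^nL-N(a)$ and $eQ+\sigma a^n=C_a$, we obtain
\be
\cE-W(a)+\sigma N(a)\;\ge\;\cR(a)+\cD(I)+\sum_\pm\limsup_{s\to\pm L/2}\Psi(V(s))\;\ge\;0\;, \label{full}
\ee
with the limits taken through regular values. This contains the first inequality in (\ref{main}). As $a$ decreases to $\rho$ we have $N(a)\le L(a^n-\rho^n)\to0$, and the second inequality follows by Fatou's lemma.

\subsection{Stability of the thin wormhole}

By a {\it history} we mean a family of configurations, labeled by time $t\ge0$, with fixed $L$ and $Q$. We require only that for each $t$, $V(s,t')\to V(s,t)$ for almost every $s$ as $t'\to t$. A smooth solution of the DBI equations has this property at every regular $s$. We also allow isolated times $t>0$ at which the brane is singular, as long as $V$ remains continuous in this sense. Thus the brane may reconnect and change its topology, and it may lose energy. Let $R_-(s)$ be the profile of the thin wormhole.

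\medskip\noindent
{\it Let $Q>0$ and $L>L_{\min}$. Consider a history with $\rho<r_+$ at $t=0$ and with $\cE\le\cE_0<\cE_+$ throughout. Then at every nonsingular time}
\be
\rho<r_+\;,\qquad \cE\ge\cE_-\;,\qquad k\,(\rho-r_-)^2+\cR(\rho)\le\cE_0-\cE_-\;, \label{stab}
\ee
{\it where $k>0$ depends only on $p$, $L$ and $Q$. Moreover, for any $\epsilon>0$ and compact interval $K\subset I$ there is an $\eta>0$ with the following property. If $\cE_0<\cE_-+\eta$, then at every such time there is a point $x_0$ for which}
\be
\int_Kds\,\Bigl\{|A(s)-R_-(s)^n|+\int d^px\,\bigl|\chi_s(x)-{\bf 1}_{|x-x_0|<R_-(s)}\bigr|\Bigr\}<\epsilon\;. \label{shape}
\ee

The radius $\rho$ need not be continuous in time, so we follow $N(r_+)$ instead. It is continuous by dominated convergence, and it is positive initially. Whenever it is positive we have $\rho<r_+$, and (\ref{main}) with $a=r_+$ gives
\be
N(r_+)\ge(\cE_+-\cE_0)/\sigma_{r_+}>0\;.
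\ee
So $N(r_+)$ takes no value strictly between zero and this number. By continuity this remains true at the singular times. Hence $N(r_+)$ never reaches zero, and $\rho<r_+$ always. By (\ref{Wp}), $W(\rho)\ge\cE_-+k(\rho-r_-)^2$ on $[0,r_+]$ for some $k>0$. The rest of (\ref{stab}) now follows from the second inequality in (\ref{main}). The estimate (\ref{shape}) is proved in appendix A.

This answers problem $a)$ for the thin wormhole, in the sense of Lyapunov stability up to translations. After a small perturbation, the throat radius, the kinetic and magnetic energies, the electric field, the other transverse modes and the shape all stay close to their static values. For (\ref{stab}) the perturbation need not even be small. It only has to leave some cross-section thinner than $r_+$ and add less energy than $\cE_+-\cE_-$.

\subsection{Height of the barrier}

We have shown that no history leads from the thin wormhole to annihilation with its energy bounded by a number below $\cE_+$. To see that $\cE_+$ cannot be replaced by anything larger, we construct a path, using $\rho$ as parameter.

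For $r_-\le\rho\le r_+$, cut the wormhole of throat radius $\rho$ at its neck. Insert a cylinder of radius $\rho$ and length $L-\ell(\rho)\ge0$, carrying the same flux. The cylinder has energy $C_\rho$ per unit length. By (\ref{hU}) and (\ref{id}) the total energy is exactly $W(\rho)$. So (\ref{W}) is saturated on this whole range, where the energy rises from $\cE_-$ to $\cE_+$.

For $\rho>r_+$, glue together the parts $r\ge\rho$ of the two sheets of a wormhole with throat radius $a$, chosen so that $h(a,\rho)=L$. There is exactly one such $a$ in $(r_+,\rho)$, since $h$ increases with $a$ and $h(r_+,\rho)<L<h(\rho,\rho)$. The energy is (\ref{hU}) with $h$ replaced by $L$. That expression is stationary in $a$ when $h=L$, so
\be
\frac{d\cE}{d\rho}=-2\sqrt{\rho^{2n}-a^{2n}}<0\;.
\ee
From $L=h\ge2a^n/[(n-1)\rho^{n-1}]$ we get $a/\rho\to0$, and thus $\cE\to-\infty$, as $\rho\to\infty$. These surfaces are only piecewise smooth, but on any bounded range of $\rho$ the joints can be rounded at an arbitrarily small cost in energy. We conclude:

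\medskip\noindent
{\it Among all histories that lead from the thin wormhole to $\rho>r_+$, the infimum of the highest energy reached is $\cE_+$. The barrier is exactly $B=\cE_+-\cE_-$.}
\medskip

For $p=3$ one has $r_+r_-=Q$ and $r_+^2+r_-^2=L^2/4c^2$, so that
\be
B=\frac{(L^2-L_{\min}^2)^{3/2}}{12\,c^2}\;. \label{B3}
\ee
This is the difference of the two energies computed in \cite{Sav}. The barrier argument applies to $Q=0$ as well, starting from two disjoint flat branes. Then $r_-=0$, $r_+=L/2c$ and $B=(2c/p)(L/2c)^p$.

Two further consequences follow from $\partial\cE_\pm/\partial Q=Le_{r_\pm}$, which holds because $W'(r_\pm)=0$. First, $e_{r_+}<e_{r_-}$, so at fixed $L$ the barrier decreases strictly with the charge. It reaches zero when $L_{\min}=L$. Second, $r_-$ grows with $Q$, and so does $\sigma_{r_-}=2cr_-/L$. Hence $e_{r_-}$ decreases, and $\cE_-$ is a strictly concave function of $Q$ which vanishes at $Q=0$. Therefore
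\be
\cE_-(Q_1+Q_2)<\cE_-(Q_1)+\cE_-(Q_2)\;,
\ee
and the thin wormhole is bound against fission. The opposite conclusion in \cite{PS} comes from comparing wormholes of minimum length, which have different values of $L$.

\section{Effect of First Order Corrections}

We now turn to problem $b)$. The expansion parameter is $\kappa=(2\pi\alpha')^2/48$. Consider radial fields with $\phi=ez$ and $|e|<1$. For these the Lagrangian through first order was obtained in \cite{PS} from \cite{Wyl},\cite{das}. It is invariant under $SO(1,1)$ boosts of $(\phi,z)$, and so depends only on $\tilde z=\sigma z$, where $\sigma=\sqrt{1-e^2}$. Put $\tan\theta=d\tilde z/dr$. The zeroth order equation is $M\equiv(r^n\sin\theta)'=0$, with solutions $\sin\theta=(a/r)^n$. In appendix B we show that on these solutions the first order Lagrangian density satisfies
\be
r^n{\cal L}^{(1)}=\hat\kappa\;\frac{r^{n-4}\sin^4\theta}{\cos\theta}
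+\kappa\,pn\,\frac d{dr}\Bigl[r^{n-3}\sin^2\theta\Bigl(\frac n{\cos\theta}+\cos\theta\Bigr)\Bigr]\;, \label{split}
\ee
where $\hat\kappa=p(p-1)(2p-3)\,\kappa$. The first term is integrable at the throat. The bracket grows like $(r-a)^{-1/2}$. So the static gauge Lagrangian is indeed infinite, as found numerically in \cite{PS}, but the infinity lies entirely in a total derivative.

Off shell, the difference of the two sides of (\ref{split}) is a polynomial in $\theta'$ and $\theta''$, and so in $M$ and $M'$, with coefficients depending on $(r,\theta)$. A zeroth order solution passes through every $(r,\theta)$ with $0<\theta<\pi/2$, so the polynomial has no constant term. After an integration by parts it is a multiple of $M$, and can be removed by redefining $\tilde z$ at order $\kappa$. Away from the throat, the theory is thus equivalent at first order to the static functional
\be
{\cal G}=\int r^n\Bigl(1-\hat\kappa\,\frac{\sin^4\theta}{r^4}\Bigr)dl\;, \label{G}
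\ee
where $l$ is arc length in the $(r,\tilde z)$ plane.

At the throat the static gauge does not exist, and one must use the covariant action. For a hypersurface with second fundamental form ${\sf K}$ and no gauge field, it multiplies the volume element by \cite{BBG},\cite{Wyl2}
\be
1-\kappa\bigl[({\rm tr}\,{\sf K}^2)^2-{\rm tr}\,{\sf K}^4\bigr]\;, \label{cov}
\ee
up to terms that vanish with the mean curvature $H_m$. A surface of revolution has principal curvatures $k_0=\sin\theta/r$, repeated $n$ times, and $H_m-nk_0$. The bracket in (\ref{cov}) is then
\[
pn(2n-1)\,k_0^4+2nk_0^2\,H_m(H_m-2nk_0)\;.
\]
The first term reproduces (\ref{G}), including its coefficient. The second is removed by a normal displacement that is smooth at the throat. So (\ref{G}) is the correct functional through the throat for $e=0$. We extend it to $e\ne0$ by $SO(1,1)$ invariance, as in \cite{PS}. That symmetry and the published actions are the only physical input in this section.

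The corrected equations can now be solved. Conservation of the momentum conjugate to $\tilde z$ gives, with $S=\sin\theta$,
\be
r^nS\Bigl[1-\frac{\hat\kappa}{r^4}\,S^2(4-3S^2)\Bigr]=a^n\;,
\ee
where $a$ is an integration constant. Put $r=aS^{-1/n}u$. The equation becomes
\[
u^n\bigl[1-(\hat\kappa/a^4)\,S^{2+4/n}(4-3S^2)\,u^{-4}\bigr]=1\;.
\]
For small $\hat\kappa/a^4$ the implicit function theorem gives a unique root near $u=1$. It is smooth for $0<S\le1$, and $u-1$ and $S\,du/dS$ are of order $\hat\kappa/a^4$, uniformly in $S$. Hence $dr/dS<0$, and
\be
r=aS^{-1/n}+\frac{\hat\kappa}{na^3}\bigl(4S^m-3S^{m+2}\bigr)+O(\kappa^2)\;,\qquad m=2+\frac3n\;.
\ee
Since $d\tilde z=S\,(dr/dS)\,d\theta$, the profile is a smooth curve for $0<\theta<\pi$, passing through the throat at $\theta=\pi/2$. {\it The wormhole thus survives at first order, with a correction that is small everywhere when $\hat\kappa\ll a^4$.}

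Let $I_m=\int_0^{\pi/2}\sin^m\theta\,d\theta$. Then $(m+2)I_{m+2}=(m+1)I_m$ and $c=I_{-1/n}/n$. Define $c'=I_{2+3/n}/n$. To first order the total height in $\tilde z$ is
\be
-2\int_0^{\pi/2}S\,\frac{dr}{dS}\,d\theta=2ca-\frac{2\hat\kappa}{na^3}(m-3)I_m=2ca+\frac{2(p-4)\,\hat\kappa\,c'}{n\,a^3}\;.
\ee
At large $r$ the corrections die off and $Q=ea^n/\sigma$, so $\sigma=\sigma_a$ as before. Dividing by $\sigma_a$ gives the separation. To first order its minimum is found by evaluating the correction at $a^{2n}=(p-2)Q^2$, with the result
\be
L_{\min}^{(1)}=L_{\min}\Bigl\{1+p(2p-3)(p-4)\,\frac{c'}{c}\;\frac{\kappa}{[(p-2)Q^2]^{2/(p-1)}}\Bigr\}\;. \label{Lmin1}
\ee
The minimum separation is reduced for $p=3$, unchanged for $p=4$, and increased for $p>4$. For $p=3$ we have $c'/c=I_{7/2}/I_{-1/2}=5/21$, and
\be
L_{\min}^{(1)}=L_{\min}\Bigl(1-\frac{5\pi^2}{28}\,\frac{\alpha'^2}{Q^2}\Bigr)\;. \label{Lmin3}
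\ee

The energy of a static solution is $eQL+{\cal G}$, less the vacuum term, and it is stationary with respect to $e$ and the profile. Its first order shift at fixed $L>L_{\min}$ and $Q$ is therefore the $\hat\kappa$ term of (\ref{G}), evaluated on the zeroth order solution:
\be
\delta\cE_\pm=-2\hat\kappa\,c'\;r_\pm^{\,p-4}\;. \label{dE}
\ee
This is finite, and of relative order at most $\hat\kappa/r_\pm^4$. As a check, for $p=3$ it gives
\[
\delta\cE_+-\delta\cE_-=\frac{30\kappa}{7Q}\sqrt{L^2-L_{\min}^2}\;,
\]
which is also what one gets by inserting (\ref{Lmin3}) in (\ref{B3}). The expansion requires $r_-\gg\sqrt{\alpha'}$. This holds near $L_{\min}$ when $Q^{1/(p-1)}\gg\sqrt{\alpha'}$, the regime considered in \cite{PS}. It fails for very long thin wormholes, since $r_-^{p-2}\simeq2cQ/L$ at large $L$.

\section{Conclusion}

The thin wormhole passes both of the tests proposed in \cite{PS}. In DBI theory it has the least energy among all configurations with $\rho\le r_+$, and it cannot lead to annihilation unless it receives an energy of at least $\cE_+-\cE_-$. The first derivative corrections change it only slightly when the throat is wide on the string scale. It is nevertheless only metastable, and charge does not help to protect the pair: at fixed separation the barrier is highest for $Q=0$.

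Several questions remain. We have not shown that smooth initial data stay smooth, and the stability result holds for as long as a history in the sense of section 3.3 exists. The bound (\ref{W}) is proved at zeroth order only, while section 4 deals with symmetric static solutions at first order. We have also not computed the tunneling rate through the barrier, nor included the attraction due to closed string exchange.

\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\noindent{\bf Appendix A\qquad Shape of low energy configurations}
\medskip

Here we prove (\ref{shape}). Take a sequence of configurations, labeled by $j$, with $\rho\le r_+$ and $\cE\to\cE_-$. It is enough to show that along a subsequence the left side of (\ref{shape}) tends to zero, for suitable $x_0$. We mostly suppress the label $j$, and $o(1)$ refers to $j\to\infty$. We may assume that $0$ is interior to $K$. By (\ref{main}), $\rho\to r_-$. Take $a=\rho+1/j$, and let $\delta$ be the left side of (\ref{full}). Then $\delta\to0$ and $\sigma\to\sigma_{r_-}$.

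\medskip
$i)$ {\it The profile.} Define $b$ by $b^n=\rho^n-\sqrt\delta$. The derivation of (\ref{slice}) remains valid if $a$ is replaced by $b$ in $\Phi$, $\psi$ and $\min\{a,R\}$, with $\sigma$ and $s_0$ unchanged. For $b$ we use $\cD\ge0$ and $R\ge b$. For $a$ we use $\cD\le\delta$. Subtracting the two,
\be
\sigma|s''-s'|\,(a^n-b^n)\ge\bigl[\Phi_b(V(s))-\Phi_a(V(s))\bigr]_{s=s'}^{s=s''}-\delta\;.
\ee
Now $\partial\Phi_t/\partial(t^n)=-\zeta_t(R)$, where we set $\zeta_t(R)=0$ for $R\le t$. As $t\to r_-$, the function $\zeta_t(R)=t\,\zeta_1(R/t)$ tends to $\zeta(R)\equiv\zeta_{r_-}(R)$ uniformly in $R$. Since $\delta/(a^n-b^n)\le\sqrt\delta$, we obtain, uniformly in $s'$ and $s''$,
\be
\sigma|s''-s'|\ge\zeta(R(s''))-\zeta(R(s'))-o(1)\;. \label{prof}
\ee

We have $\zeta(R(s_0))=o(1)$. By (\ref{full}) there are regular $s_\pm$, arbitrarily near $\pm L/2$, with $\Psi(V(s_\pm))=o(1)$. This forces $R(s_\pm)\to\infty$, so $\zeta(R(s_\pm))=cr_-+o(1)=\sigma L/2+o(1)$. Applying (\ref{prof}) to the pairs $(s_0,s_\pm)$ shows that $s_0\to0$. Applying it to $(s_0,s)$ and $(s,s_\pm)$ then gives $\zeta(R(s))=\sigma|s|+o(1)$ for regular $s\in K$. As $R\ge\rho\to r_-$, it follows that $R\to R_-$ uniformly on the regular values in $K$. The same holds on any larger compact interval. The one-sided limits of $V$ are limits through regular values. So on all of $K$, $\sin\psi\to(r_-/R_-)^n$ and $\sigma\cot\psi\to R_-'$ uniformly.

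\medskip
$ii)$ {\it The slope.} Since $\sin\psi$ is bounded below on $K$, the second term of (\ref{def}) shows that $A\to R_-^n$ in $L^1(K)$. By (\ref{slice}), $\int_{z\in K}\lambda\,dv$ is bounded. Also
\[
(\nu\sin\psi-\sigma\mu\cos\psi)^2\le2\lambda\,(\lambda-\nu\cos\psi-\sigma\mu\sin\psi)\;.
\]
The Cauchy-Schwarz inequality and $\cD(K)\le\delta$ therefore give
\be
\int_{z\in K}\bigl|\nu-R_-'(z)\,\mu\bigr|\,dv\to0\;. \label{slope}
\ee

\medskip
$iii)$ {\it The cross-sections.} Pass to a subsequence along which $A(s)\to R_-(s)^n$ for almost every $s\in K$. Fix such an $s$ that is regular for all $j$. Let $v_i$ be the volumes of the sets $\{\chi_s\ge l\}$ and $\{\chi_s\le-l\}$, $l=1,2,\dots$. Their perimeters add up to at most $\Omega A$. So the isoperimetric inequality gives $\sum v_i^{n/p}\le(\Omega V)^{n/p}+o(1)$, while $\sum v_i\ge\Omega V$. Since $\sum v_i\le(\max v_i)^{1/p}\sum v_i^{n/p}$, one set has volume $\Omega V+o(1)$ and the others have total volume $o(1)$. As $V>0$, the large set is $\{\chi_s\ge1\}$.

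The perimeter of this set approaches that of a ball of the same volume. By the stability of the isoperimetric inequality \cite{FMP}, its symmetric difference with some such ball has volume tending to zero. So there are centers $x_j(s)$ for which $\chi_s(\cdot+x_j(s))$ tends in $L^1$ to the indicator function of $\{|x|<R_-(s)\}$. The projected area measure of $\Gamma_s$ dominates $|\nabla\chi_s|$, and its total mass converges to the area of the sphere $|x|=R_-(s)$. By lower semicontinuity of the total variation, its translate converges to the area measure of that sphere, when tested against bounded continuous functions.

\medskip
$iv)$ {\it The centers.} Let $F_j(s)$, $T_j(s)$ and $F(s)$ be the integrals of $e^{iq\cdot x}$ against, respectively, $\chi_s$, the projected area measure of $\Gamma_s$, and the indicator function of $\{|x|<R_-(s)\}$. For small $q$, $F$ is positive on $K$. By $iii)$, for almost every $s$,
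\be
F_j=e^{iq\cdot x_j(s)}F+o(1)\;,\qquad R_-'\,T_j=e^{iq\cdot x_j(s)}F'+o(1)\;. \label{four}
\ee
Fix one such value $s_*$. For bounded smooth $f(x)$, Stokes' theorem gives
\[
\int f\,(\chi_s-\chi_{s_*})\,d^px=\pm\Omega\int f\,\nu\,dv\;,
\]
where the right side is integrated over $z$ between $s_*$ and $s$, and the sign is that of $s-s_*$. One consequence is that $\int|\chi_s|\,d^px$ is bounded, uniformly in $j$ and $s$. Another, using (\ref{slope}), is that
\[
F_j(s)-F_j(s_*)=\int_{s_*}^sR_-'\,T_j\,ds'+o(1)
\]
uniformly in $s$. The $F_j$ are bounded, and $|T_j|\le\Omega A$, which converges in $L^1(K)$. So (\ref{four}) and dominated convergence allow us to replace $R_-'T_j$ by $(F'/F)F_j$. Gronwall's inequality then gives $F_j(s)/F(s)-F_j(s_*)/F(s_*)\to0$.

By (\ref{four}), $e^{iq\cdot(x_j(s)-x_j(s_*))}\to1$ for all small $q$. Averaging over $q$ in a small ball shows that $x_j(s)-x_j(s_*)\to0$, for almost every $s$. Choose $x_0=x_j(s_*)$. The second term in (\ref{shape}) tends to zero by $iii)$ and bounded convergence, and the first does by $ii)$.

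\bigskip
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\noindent{\bf Appendix B\qquad First order Lagrangian on the wormhole}
\medskip

Here we derive (\ref{split}). Let $w=1/\cos\theta$, and let a prime denote $d/dr$. For $\phi=ez$, the result in section 3 of \cite{PS} reads ${\cal L}^{(1)}=\kappa\,\Xi/w^3$, with
\be
\Xi=-\theta''^2+\frac n{r^2}\Bigl\{-(2+w^4)\,\theta'^2+\frac{2w'^2}{w^2}+\frac{4w'}{rw}+\frac{2ww'}{r}-\frac{w^2-1}{r^2}\bigl[n+2-(n-1)w^2\bigr]\Bigr\}\;.
\ee
(In the notation used there, $\det\tilde h=-w^2$, $H_k=0$, $H_g^2-H_f^2=\theta'^2$ and $H_g'^2-H_f'^2=\theta''^2$.) On a zeroth order solution,
\be
\theta'=-\frac nr\tan\theta\;,\qquad \theta''=\frac{n(nw^2+1)}{r^2}\tan\theta\;,\qquad w'=-\frac nr\,w\,(w^2-1)\;.
\ee
Substituting these,
\begin{align}
\frac{r^4\,\Xi}{w^2-1}&=-n^2(nw^2+1)^2+n\bigl\{-n^2(2+w^4)+2n^2(w^2-1)-4n-2nw^2-(n+2)+(n-1)w^2\bigr\}\nonumber\\
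&=-pn\,\bigl[n^2w^4+w^2+4n+2\bigr]\;.
\end{align}
By scaling we may set $a=1$, so that $\sin^2\theta=1-w^{-2}=r^{-2n}$. Then
\be
r^n{\cal L}^{(1)}=-\kappa\,pn\;r^{-n-4}\Bigl[n^2w^3+w+\frac{4n+2}{w}\Bigr]\;. \label{onshell}
\ee
On the other hand,
\begin{align}
(2n-1)\,r^{n-4}\,w\sin^4\theta&=r^{-n-4}\,(2n-1)\Bigl(w-\frac1w\Bigr)\;,\nonumber\\
n\,\bigl(r^{-n-3}w\bigr)'&=-r^{-n-4}\,\bigl(n^2w^3+3nw\bigr)\;,\nonumber\\
\bigl(r^{-n-3}/w\bigr)'&=r^{-n-4}\Bigl(nw-\frac{2n+3}{w}\Bigr)\;.
\end{align}
The sum of these three lines, multiplied by $\kappa\,pn$, equals (\ref{onshell}). This proves (\ref{split}).

\begin{thebibliography}{99}

\bibitem{CM} C.G. Callan and J.M. Maldacena, Nucl. Phys. B513 (1998) 198, hep-th/9708147.

\bibitem{Gib} G.W. Gibbons, Nucl. Phys. B514 (1998) 603, hep-th/9709027.

\bibitem{PS} A. Pinzul and A. Stern, {\it Can classical wormholes stabilize the brane-anti-brane system?}, hep-th/0309089.

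\bibitem{Sav} K.G. Savvidy, {\it Brane death via Born-Infeld string}, hep-th/9810163.

\bibitem{Park} D.K. Park, S. Tamaryan, H.J.W. M\"uller-Kirsten and J.-z. Zhang, {\it D-branes and their absorptivity in Born-Infeld theory}, hep-th/0005165.

\bibitem{Gri} G. Grignani, T. Harmark, A. Marini, N.A. Obers and M. Orselli, {\it Heating up the BIon}, arXiv:1012.1494.

\bibitem{LOS} J. L\"uhrmann, S.-J. Oh and S. Shahshahani, {\it Stability of the catenoid for the hyperbolic vanishing mean curvature equation outside symmetry}, arXiv:2212.05620.

\bibitem{OS} S.-J. Oh and S. Shahshahani, {\it Stability of the 3-dimensional catenoid for the hyperbolic vanishing mean curvature equation}, arXiv:2409.05968.

\bibitem{GGT} J.P. Gauntlett, J. Gomis and P.K. Townsend, {\it BPS bounds for worldvolume branes}, hep-th/9711205, section 3.

\bibitem{BB} J. Bernstein and C. Breiner, {\it A variational characterization of the catenoid}, arXiv:1012.3941.

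\bibitem{CD} J. Choe and B. Daniel, {\it On the area of minimal surfaces in a slab}, arXiv:1503.02771.

\bibitem{Wyl} N. Wyllard, Nucl. Phys. B598 (2001) 247, hep-th/0008125.

\bibitem{das} S.R. Das, S. Mukhi and N.V. Suryanarayana, JHEP 0108 (2001) 039, hep-th/0106024.

\bibitem{Wyl2} N. Wyllard, JHEP 0108 (2001) 027, hep-th/0107185, section 2.

\bibitem{BBG} C.P. Bachas, P. Bain and M.B. Green, JHEP 9905 (1999) 011, hep-th/9903210.

\bibitem{Sch} R. Schoen, {\it Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Diff. Geom. 18 (1983) 791.

\bibitem{FF} H. Federer and W.H. Fleming, {\it Normal and integral currents}, Ann. Math. 72 (1960) 458.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press (2000), chapter 3.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, {\it The sharp quantitative isoperimetric inequality}, Ann. Math. 168 (2008) 941.

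\end{thebibliography}

\end{document}
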